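\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\DD}{\mathcal D^{1,2}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The optimal stability constant for the Sobolev inequality in convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant in the Bianchi--Egnell inequality on a convex cone. We bound it from below in terms of the dimension and the first Neumann eigenvalue of the cross-section, and we show that the bound is optimal in both parameters, up to a universal factor. For narrow cones the constant does not depend on the cone and is attained, only by radial functions. For wide circular cones in dimension $N\ge4$, and for other wide cones if $N=3$, we compute it exactly and show that it is not attained. This disproves a conjecture of Ciraolo, Pacella and Polvara.
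\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the value of the best constant in the quantitative Sobolev inequality in cones. Let $N\ge3$, let $D\subset\Sp^{N-1}$ be a smooth domain whose closure lies in an open hemisphere, and put
$$\Sigma_D=\{r\theta:\ r>0,\ \theta\in D\},\qquad \DD(\Sigma_D)=\{u\in L^{2^*}(\Sigma_D):\ |\nabla u|\in L^2(\Sigma_D)\},\qquad 2^*=\tfrac{2N}{N-2}.$$
By a \emph{convex cone} we mean a convex set $\Sigma_D$ of this type. In such a cone the extremals of the sharp Sobolev inequality $\|\nabla u\|_2\ge S_D\|u\|_{2^*}$ form the set $\mathcal M$ of multiples and dilations of the bubble $(1+|x|^2)^{-(N-2)/2}$, see \cite{LPT}. We set
\begin{equation}\label{CD}
\delta_D(u)=\|\nabla u\|_2^2-S_D^2\|u\|_{2^*}^2,\qquad d_D(u)=\inf_{V\in\mathcal M}\|\nabla(u-V)\|_2,\qquad C_D=\inf_{u\notin\mathcal M}\frac{\delta_D(u)}{d_D(u)^2}.
\end{equation}

In $\R^N$, where $\mathcal M$ must be replaced by the set $\mathcal B$ of all translates of its elements, the analogous constant is positive by the theorem of Bianchi and Egnell \cite{BE}. K\"onig proved that it is strictly smaller than the value given by the second variation \cite{K1} and that it is attained \cite{K2}. Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} found its order of magnitude: there is an explicit universal $\beta_0>0$ such that the Euclidean deficit $\delta$ satisfies
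\begin{equation}\label{DEFFL}
\delta(v)\ge\frac{\beta_0}{N}\dist(v,\mathcal B)^2\qquad\text{for all }v\in\DD(\R^N),\ N\ge3,
\end{equation}
the distance being taken in the gradient norm. The optimal order in $N$ has since been found for the $L^p$ Sobolev inequality \cite{ZZ} and for Caffarelli--Kohn--Nirenberg inequalities with fixed weights \cite{LW}. All these problems are invariant under rotations.

For cones, Ciraolo, Pacella and Polvara \cite{CPP} proved by compactness that $C_D>0$. They also computed the constant given by the second variation. Let $\lambda_1(D)$ be the first nontrivial Neumann eigenvalue of $D$, which exceeds $N-1$ for a convex cone. Then
\begin{equation}\label{cstar}
C_D\le c_*(D):=1-\frac{N(N+2)}{L(L+2)},\qquad L=\sqrt{(N-2)^2+4\min\{\lambda_1(D),2N\}}.
\end{equation}
They asked for an analogue of \eqref{DEFFL} in cones. They also conjectured that $C_D$ is attained whenever the extremals are nondegenerate, as they are in convex cones. We settle both questions. Define
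$$\gamma(D)=\min\Big\{1,\frac{\lambda_1(D)}{N-1}-1\Big\},\qquad \Theta_N(t)=\frac{t}{\min\{N,\log(e/t)\}}\quad(0<t\le1),$$
and note that $c_*(D)$ is comparable to $\gamma(D)/N$, with universal constants.

\begin{theorem}\label{main}
There are computable universal constants $c,C>0$ such that, for every $N\ge3$:
\begin{enumerate}
\item every convex cone $\Sigma_D\subset\R^N$ satisfies
$$\frac cN\,\Theta_N(\gamma(D))\le C_D\le\frac CN\,\gamma(D);$$
\item for every $t\in(0,1]$ there is a convex cone $\Sigma_D\subset\R^N$ with $\gamma(D)\ge t$ and $C_D\le\frac CN\Theta_N(t)$.
\end{enumerate}
\end{theorem}

Thus the infimum of $C_D$ over convex cones with $\lambda_1(D)\ge(1+t)(N-1)$ is $\Theta_N(t)/N$, up to a universal factor. No symmetry of $D$, and no bound on its curvature or volume, is involved. For fixed $t$ the order is $1/N$, as in \eqref{DEFFL}. For fixed $N$ we have $C_D\asymp c_*(D)$ uniformly over all convex cones. This last comparison is not dimension-free: the infimum of $C_D/c_*(D)$ is of order $1/N$.

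For narrow cones, and for some wide ones, we identify $C_D$ exactly. Let $C_{\rm rad}(N)$ be the infimum in \eqref{CD} restricted to radial functions. It depends only on $N$.

\begin{theorem}\label{narrow}
There is a computable universal constant $K$ such that every convex cone with $\lambda_1(D)\ge KN$ satisfies $C_D=C_{\rm rad}(N)$. In this case $C_D$ is attained, and all minimizers are radial.
\end{theorem}

\begin{theorem}\label{wide}
For every $N\ge4$ there is $\e_N>0$ such that, for $0<\e<\e_N$, the circular cone $\Sigma_D=\{(x',x_N):x_N>\e|x'|\}$ satisfies
$$C_D=c_*(D),\qquad\text{and $C_D$ is not attained.}$$
For $N=3$ the same holds with $|x'|$ replaced by a suitable smooth norm.
\end{theorem}

To our knowledge, these are the first cones in which the Bianchi--Egnell constant of the classical Sobolev inequality is computed. The same behaviour was conjectured by K\"onig \cite{K3} for the one-dimensional fractional inequality; see also \cite{PWW}. Theorem \ref{wide} also shows that the strict inequality $C_D<c_*(D)$, stated for $N=3,4,5$ in \cite[Theorem 3.7(1)]{CPP}, can fail. The reason is given in Remark \ref{missing}. Our $\e_N$ is not explicit, and we do not obtain the exact value of $C_D$ for cones of intermediate width.

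Theorems \ref{main} and \ref{narrow} rest on a P\'olya--Szeg\H o inequality from $D$ to the sphere, with a remainder governed by $\lambda_1(D)$. It comes from Gromov's proof of the L\'evy--Gromov inequality \cite{BR,Mi}. The improvement of that inequality in terms of the diameter is due to \cite{BBG}, and a link between isoperimetric and spectral deficits appears in \cite{MO}. We then apply \eqref{DEFFL} to the rearranged function and use the remainder to bring the bubble back to the vertex. Such a centering step is used in \cite{LW}, with the angular energy alone, at the cost of a factor $N$. Our remainder contains a second term which removes this loss. Theorem \ref{wide} follows from a finite-dimensional reduction carried to fourth order, in the spirit of \cite{Fr,FP}, and from a comparison of two hypergeometric functions.

\medskip
\noindent{\bf Organization of the paper.} Section \ref{prel} contains the rearrangement estimates and the first order analysis of cones close to a half-space. The three theorems are proved in Section \ref{proofs}, where we also show that convexity cannot be replaced by a spectral condition. The Appendix contains the eigenvalue estimate needed for Theorem \ref{main}(2).

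\section{Preliminary estimates}\label{prel}

We write $n=N-1$, $m=\frac{N-2}2$ and $q=2^*$. Unless otherwise stated, $c$ and $C$ are positive universal constants. Let $\sigma_D$ be the uniform probability measure on $D$. We integrate over $\Sigma_D$ with respect to $r^{N-1}dr\,d\sigma_D$, which does not change $C_D$, and we use the same convention in $\R^N$ and in the half-space. The norms of radial functions are then independent of the cone.

Let $U=c_N(1+|x|^2)^{-m}$ with $\|\nabla U\|_2=1$, and let $U_s=s^mU(s\,\cdot)$, $\dot U=\partial_sU_s|_{s=1}$, $U^a=U(\cdot-a)$. The Sobolev constant of all these cones is $S=1/\|U\|_q$, and
\begin{equation}\label{eqU}
-\Delta U=S^qU^{q-1}=N(N-2)(1+|x|^2)^{-2}U.
\end{equation}
Let $\langle u,v\rangle=\int\nabla u\cdot\nabla v$, and let $\bar u(r)=\int_Du(r\theta)\,d\sigma_D$. Since $u-\bar u$ is orthogonal to radial functions,
\begin{equation}\label{dist}
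d_D(u)^2=\|\nabla u\|_2^2-\sup_{s>0}\langle\bar u,U_s\rangle^2=d_D(\bar u)^2+\|\nabla(u-\bar u)\|_2^2.
\end{equation}
The substitution $\psi(t,\theta)=e^{mt}u(e^t\theta)$ identifies $\DD(\Sigma_D)$ with $H^1(\R\times D)$, and
\begin{equation}\label{cyl}
\|\nabla u\|_2^2=\iint\big(\psi_t^2+|\nabla_\theta\psi|^2+m^2\psi^2\big)\,dt\,d\sigma_D,\qquad \|u\|_q=\|\psi\|_q.
\end{equation}
When $D=\Sp^n$ we drop the subscript $D$. In particular $d(v)$ is the distance from $\mathcal M$, not from $\mathcal B$.

\subsection{The case of a general convex cone}

Let $\phi(\alpha)=\phi_0\sin^{n-1}\alpha$, $0\le\alpha\le\pi$, be the probability density of the distance from a pole of $\Sp^n$, and let $\Phi(\alpha)=\int_0^\alpha\phi$. We have $c\sqrt n\le\phi_0\le\sqrt{n/2\pi}$ and
\begin{equation}\label{mills}
n\Phi(\alpha)\cos\alpha\le n\int_0^\alpha\phi(s)\cos s\,ds=\phi(\alpha)\sin\alpha.
\end{equation}
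Let $I_D(v)$ be the least relative perimeter, divided by $|D|$, of a set $E\subset D$ with $\sigma_D(E)=v$. For the whole sphere this profile is $I=\phi\circ\Phi^{-1}$. Both profiles are symmetric about $1/2$.

\begin{lemma}\label{profile}
For every convex cone there is a number
\begin{equation}\label{eta}
\eta\ge\max\Big\{c\,\Theta_N(\gamma(D)),\ \frac12\log\frac{\lambda_1(D)}{2n}\Big\}
\end{equation}
such that, for $0<v\le1/2$,
\begin{equation}\label{two}
I_D(v)^2\ge\Big(1+\frac{2\eta}n\Big)I(v)^2\qquad\text{and}\qquad I_D(v)^2\ge I(v)^2+(n-1)\eta\,v^2.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Fix $v\le1/2$. We use the following facts on smooth convex domains, see \cite[Sections 2 and 3]{Mi} and \cite{BR}. There is an open isoperimetric set $E\subset D$ of measure $v$. The regular part $\partial_rE$ of $\partial E\cap D$ has area $|D|I_D(v)$ and constant mean curvature, which we write as $(n-1)\cot\alpha_*$ with $0<\alpha_*<\pi$. Every point of $D\setminus\partial E$ is joined to $\overline{\partial E\cap D}$ by a shortest geodesic which ends orthogonally on $\partial_rE$. Along these geodesics, at signed distance $s$, we have $\alpha_*+s\in[0,\pi]$, and the Jacobian of the normal exponential map is at most $\phi(\alpha_*+s)/\phi(\alpha_*)$ (the Heintze--Karcher estimate).

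Let $\rho$ be $\alpha_*$ plus the signed distance, taken negative in $E$. By the area formula, the law $\nu$ of $\rho$ under $\sigma_D$ satisfies
\begin{equation}\label{law}
\nu\le Z^{-1}\phi\,d\alpha,\qquad Z=Z(v):=\phi(\alpha_*)/I_D(v).
\end{equation}
In particular $Z\le1$. Integrating over $(0,\alpha_*)$ and $(\alpha_*,\pi)$ gives $Zv\le\Phi(\alpha_*)\le1-Z(1-v)\le1-Zv$. Hence
\begin{equation}\label{IZ}
I_D(v)=I(\Phi(\alpha_*))/Z\ge I(Zv)/Z.
\end{equation}
We define $\eta=\inf_{v\le1/2}\log(1/Z(v))$.

\textbf{Step 2: proof of \eqref{two}.} At $v=\Phi(\alpha)$ we have $I'=(n-1)\cot\alpha$ and $II''=-(n-1)/\sin^2\alpha$. By \eqref{mills}, $vI'\le(1-\frac1n)I$, so $I(Zv)/Z\ge Z^{-1/n}I(v)$. With \eqref{IZ} this gives the first inequality. Since $I$ increases on $[0,1/2]$,
$$I(v)-vI'(v)=-\int_0^vsI''(s)\,ds\ge\frac{(n-1)v^2}{2I(v)},\qquad\text{that is,}\qquad\Big(\frac{I^2}{v^2}\Big)'\le-\frac{n-1}v.$$
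Integrating from $Zv$ to $v$ and using \eqref{IZ} gives the second one.

\textbf{Step 3: proof of \eqref{eta}.} The function $\rho$ is $1$-Lipschitz, and its density is at most $\phi_0/Z$. Thus $\Var\rho\ge Z^2/(12\phi_0^2)$, and therefore $\lambda_1(D)\le2n/Z^2$. This is the second bound in \eqref{eta}.

For the first one, let $\nu'=Z^{-1}\phi\,d\alpha-\nu$. This is a nonnegative measure of mass $\zeta=Z^{-1}-1$. Put $M=\int\cos^2\alpha\,d\nu'$, so that $(\int\cos\alpha\,d\nu')^2\le\zeta M$. We have $\int\phi\cos\alpha=0$ and $\int\phi\cos^2\alpha=1/N$. Hence $f=\cos\rho$ satisfies
\begin{align*}
\int_D|\nabla f|^2d\sigma_D-n\Var f&\le\int(n\cos^2\alpha-\sin^2\alpha)\,d\nu'+n\Big(\int\cos\alpha\,d\nu'\Big)^2\le n(1+\zeta)M,\\
\Var f&=\frac{1+\zeta}N-M-\Big(\int\cos\alpha\,d\nu'\Big)^2\ge(1+\zeta)\Big(\frac1N-M\Big).
\end{align*}
If $NM\le1/2$, this gives $\lambda_1(D)/n-1\le2NM$. So $\gamma(D)\le2NM$ in all cases, and in particular $\zeta>0$.

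We may assume $\zeta\le1$, since otherwise $\log(1/Z)\ge\log2$. Clearly $M\le\zeta$. The even moments of $\sqrt N\cos\alpha$ under $\phi$ are at most those of a standard Gaussian, so Jensen's inequality yields
$$e^{NM/(4\zeta)}\le\frac1\zeta\int e^{N\cos^2\alpha/4}d\nu'\le\frac2\zeta\int e^{N\cos^2\alpha/4}\phi\,d\alpha\le\frac{2\sqrt2}\zeta.$$
Thus $\gamma(D)\le C\zeta\min\{N,\log(e/\zeta)\}$. This first gives $\zeta\ge c\gamma(D)^2$, and then $\zeta\ge c\,\Theta_N(\gamma(D))$. Finally $\log(1/Z)=\log(1+\zeta)\ge\zeta/2$.
\end{proof}

For $f:D\to\R$, let $f^*$ be the nonincreasing function on $(0,1)$ with the same law as $f$. Let $f^\sharp=f^*(\Phi(\alpha))$ be the corresponding function on $\Sp^n$. For $u$ on $\Sigma_D$ we define $u^\sharp$ on $\R^N$ by rearranging $u(r\,\cdot)$ for each $r$. No sign condition is needed. For $v\in\DD(\R^N)$ put
$$G(v)=\int_{\R^N}\frac{|\nabla_\theta v|^2+m^2(v-\bar v)^2}{|x|^2}.$$
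By \eqref{cyl}, $G^{1/2}$ is a seminorm and $G(v)\le\|\nabla v\|_2^2$.

\begin{proposition}\label{PS}
Let $\Sigma_D$ be a convex cone and $\tau=2\eta/(3n)$. For $u\in\DD(\Sigma_D)$ we have $\|u^\sharp\|_q=\|u\|_q$, $\overline{u^\sharp}=\bar u$ and
$$\|\nabla u\|_2^2\ge\|\nabla u^\sharp\|_2^2+\tau\,G(u^\sharp).$$
\end{proposition}

\begin{proof}
The two identities are clear. Averaging the inequalities \eqref{two} with weights $\frac13$ and $\frac23$, and using $n(n-1)\ge4m^2$, we get
$$I_D(v)^2\ge(1+\tau)I(v)^2+4\tau m^2\min\{v,1-v\}^2,\qquad0<v<1.$$
For $f\in H^1(D)$, the usual coarea argument (see \cite{BM}) shows that $f^*$ is locally absolutely continuous and that $\int_D|\nabla f|^2d\sigma_D\ge\int_0^1I_D^2|(f^*)'|^2$. Moreover $\int|\nabla f^\sharp|^2d\sigma=\int_0^1I^2|(f^*)'|^2$, and Hardy's inequality gives
$$\Var f\le\int_0^1\big(f^*-f^*(\tfrac12)\big)^2dv\le4\int_0^1\min\{v,1-v\}^2|(f^*)'|^2dv.$$
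Consequently
$$\int_D|\nabla f|^2d\sigma_D\ge(1+\tau)\int_{\Sp^n}|\nabla f^\sharp|^2d\sigma+\tau m^2\Var f.$$
We apply this to each slice $\psi(t,\cdot)$ in \eqref{cyl}. Rearrangement preserves $\iint\psi^2$. It is a contraction in $L^2$, so by difference quotients it does not increase $\iint\psi_t^2$.
\end{proof}

The next lemma shows that $G$ controls the center of a bubble, with no loss in the dimension.

\begin{lemma}\label{center}
For every $v\in\DD(\R^N)$ we have $d(v)^2\le C\big(\dist(v,\mathcal B)^2+G(v)\big)$.
\end{lemma}

\begin{proof}
Both $d$ and $G^{1/2}$ are $1$-Lipschitz, homogeneous and invariant under dilations. So it suffices to prove
$$d(U^a)^2\le\min\{1,N|a|^2\}\le CG(U^a)\qquad\text{for }a\in\R^N.$$
By \eqref{eqU}, $\|\nabla\partial_1U\|_2^2=\frac1N\|\Delta U\|_2^2\le(N-2)\int U(-\Delta U)=N-2$. Hence $\|\nabla(U^a-U)\|_2^2\le N|a|^2$. Since also $d(U^a)\le1$, the first inequality follows.

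For the second one, write $x=y+a$ and let $\mathcal A=\{\frac12\le|y|\le2\}$. Under the probability density $|\nabla U|^2$, the variable $|y|^2/(1+|y|^2)$ has the beta law with parameters $\frac N2+1,\frac N2-1$, which concentrates at $\frac12$ as $N\to\infty$. Thus $\int_{\mathcal A}|\nabla U|^2\ge c$ for all $N\ge3$.

If $|a|\ge1$, then $|x|\le3|a|$ on $\mathcal A$, and
$$G(U^a)\ge\int\frac{|\nabla_\theta U^a|^2}{|x|^2}=\int|\nabla U(y)|^2\,\frac{|a|^2|y|^2-(a\cdot y)^2}{|x|^2|y|^2}\ge\frac{N-1}{9N}\int_{\mathcal A}|\nabla U|^2\ge c.$$
If $|a|\le1$, let $\mathcal A'$ be the part of $\mathcal A$ where $a\cdot y\ge|a||y|/(2\sqrt N)$. It contains a proportion at least $c$ of each sphere $\{|y|=r\}\subset\mathcal A$. On $\mathcal A'$ we have $|x|\le3$ and
$$\frac{U^a(-x)}{U^a(x)}=\Big(\frac{1+|y|^2}{1+|y+2a|^2}\Big)^m\le\Big(1+\frac{4|a|}{5\sqrt N}\Big)^{-m}\le1-c\min\{1,\sqrt N|a|\}.$$
On a sphere, the variance of a function is at least the mean square of its odd part. Since $mU\ge|\nabla U|$, we obtain
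\[
G(U^a)\ge\frac{m^2}4\int\frac{(U^a(x)-U^a(-x))^2}{|x|^2}\ge c\min\{1,N|a|^2\}\int_{\mathcal A'}|\nabla U|^2\ge c\min\{1,N|a|^2\}.\qedhere
\]
\end{proof}

\subsection{The case of cones close to a half-space}\label{half}

Here and in the proof of Theorem \ref{wide}, constants may depend on $N$ and on the measure $\kappa$ that we now choose. If $N\ge4$, let $\kappa$ be the uniform probability measure on $\Sp^{n-1}$. If $N=3$, let $\kappa$ be a probability measure on $\Sp^1$ with a smooth density, even in each coordinate and supported in $\{|\xi_1|\le1/4\}$. Then
$$h(x')=\int|x'\cdot\xi|\,d\kappa(\xi)$$
is a norm on $\R^n$, smooth outside the origin. For $N\ge4$ it is a multiple of $|x'|$. Let $D_\e$ be the cross-section of the cone $\{x_N>\e h(x')\}$, so that $D_0$ is a hemisphere.

By Moser's method \cite{Mo} there are diffeomorphisms $T_\e:\bar D_0\to\bar D_\e$, smooth in $\e$, with $T_0=\mathrm{id}$, which carry $\sigma_{D_0}$ to $\sigma_{D_\e}$ and commute with $\iota(x',x_N)=(-x',x_N)$. Indeed, start from any smooth family of diffeomorphisms commuting with $\iota$, and let $f_\e\sigma_{D_0}$ be the pullback of $\sigma_{D_\e}$. Then compose with the flow of $\nabla\chi_\e/f_\e$, where $\Delta\chi_\e=-\partial_\e f_\e$ with Neumann conditions.

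We extend $T_\e$ by $1$-homogeneity and use it to pull functions back to the half-space $\R^N_+$. Radial functions and $L^q$ norms are unchanged, and the Dirichlet energy becomes $\|\nabla u\|_2^2+\e b_\e(u)$, where
$$b_\e(u,v)=\int_{\R^N_+}\frac{M_\e(\theta)\nabla_\theta u\cdot\nabla_\theta v}{|x|^2},\qquad b_\e(u)=b_\e(u,u).$$
The symmetric tensor $M_\e(\theta)$ is smooth in $(\e,\theta)$ up to $\e=0$. The form $b_\e$ is invariant under dilations and vanishes if one argument is radial. So, writing $\delta_\e,d_\e$ for the pullbacks of $\delta_{D_\e},d_{D_\e}$,
\begin{equation}\label{flat}
\delta_\e=\delta_0+\e b_\e,\qquad d_\e^2=d_0^2+\e b_\e.
\end{equation}

We identify $\R^n$ with $\partial\R^N_+$. For $p\in\R^n$ with $|p|<1$, the function
$$W_p=c_N(1-|p|^2)^{m/2}(1+|x|^2-2p\cdot x)^{-m}$$
is a dilation of $U^a$, where $a=p/\sqrt{1-|p|^2}$. Let $\Gamma(z)=1-(1+z)^{-m}$. We denote the beta law by $B(\cdot,\cdot)$, and by $Y$ a product of two independent variables with laws $B(m+2,m)$ and $B(m+1,\frac12)$.

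\begin{lemma}\label{first}
There is $A>0$ such that, for $a$ and $p$ as above,
$$b_0(W_p)=A\int\Gamma\big((a\cdot\xi)^2\big)\,d\kappa(\xi),\qquad1-\langle W_p,U\rangle^2=\E\,\Gamma(|a|^2Y).$$
\end{lemma}

\begin{proof}
Fix $a$. We have $U^a\circ T_\e=U^a+O(\e)$ in $\DD(\R^N_+)$, and $\delta_0$ vanishes to second order at $U^a$. By \eqref{flat}, $b_0(W_p)=b_0(U^a)$ is therefore the derivative at $\e=0^+$ of the deficit of the restriction of $U^a$ to $\Sigma_{D_\e}$. This derivative equals
$$A_1-\frac1{|D_0|}\int_{\R^n}h\,\Big(|\nabla U^a|^2-\frac2qS^q(U^a)^q\Big)dx',$$
where $A_1$ comes from the normalization by $|D_\e|$ and does not depend on $a$. By \eqref{eqU}, with $y=x'-a$, the bracket is a positive multiple of
$$\frac{|y|^2-1}{(1+|y|^2)^{N}}=\frac1{2n(n-1)}\Delta_{\R^n}(1+|y|^2)^{1-n}.$$
Two integrations by parts give
$$\int_{\R^n}|x'\cdot\xi|\,\Delta(1+|y|^2)^{1-n}dx'=2\int_{\xi^\perp}(1+|x'-a|^2)^{1-n}=C\big(1+(a\cdot\xi)^2\big)^{-m}.$$
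Since $b_0(U)=0$, the first formula follows.

By \eqref{eqU} and stereographic projection, $\langle W_p,U\rangle$ is the mean of $(1-|p|^2)^{m/2}(1-|p|\omega_1)^{-m}$ over $\omega\in\Sp^N$. Expanding in $|p|$ and using Pfaff's transformation,
$$\langle W_p,U\rangle=(1-|p|^2)^{m/2}\,{}_2F_1\big(\tfrac m2,\tfrac{m+1}2;m+\tfrac32;|p|^2\big)={}_2F_1\big(\tfrac m2,\tfrac m2+1;m+\tfrac32;-|a|^2\big).$$
Clausen's formula and Euler's integral representation (see \cite{AAR}) now give
\[
\langle W_p,U\rangle^2={}_3F_2\big(m,m+2,m+1;2m+2,m+\tfrac32;-|a|^2\big)=\E(1+|a|^2Y)^{-m}.\qedhere
\]
\end{proof}

\begin{lemma}\label{compare}
Let $\beta=\min_{|e|=1}\int(e\cdot\xi)^2d\kappa$ and $\bar k=A\beta/\E Y$. Then
$$b_0(W_p)-\bar k\,\big(1-\langle W_p,U\rangle^2\big)\ge c\,|p|^4\qquad\text{for all }|p|<1.$$
\end{lemma}

\begin{proof}
Write $a=\sqrt z\,e$ with $|e|=1$, and let $X=(e\cdot\xi)^2$, where $\xi$ has law $\kappa$. By Lemma \ref{first} it suffices to show that
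\begin{equation}\label{Fz}
F(z):=\frac{\E\Gamma(zX)}\beta-\frac{\E\Gamma(zY)}{\E Y}\ge c\min\{1,z^2\}.
\end{equation}

\textbf{Case $N\ge4$.} Here $m\ge1$, $X\sim B(\frac12,m)$ and $\beta=\E X$. Multiplying the densities of $X$ and $Y$ by the variable, we find
$$F'(z)=m\big[\E(1+z\hat X)^{-m-1}-\E(1+z\hat Y)^{-m-1}\big],$$
where $\hat X\sim B(\frac32,m)$. We can write $\hat X=X_1X_2$ and $\hat Y=Y_1Y_2$ with independent factors
$$X_1\sim B(\tfrac32,m-\tfrac12),\quad X_2\sim B(m+1,\tfrac12),\qquad Y_1\sim B(m+3,m),\quad Y_2\sim B(m+2,\tfrac12).$$
The variable $Y_2$ is stochastically larger than $X_2$. Since $m^2+m>3/2$, we also have $\E X_1=\frac3{2m+2}<\frac{m+3}{2m+3}=\E Y_1$.

The ratio $f_{Y_1}/f_{X_1}$ of the densities is a multiple of $x^{m+3/2}(1-x)^{1/2}$, so it exceeds $1$ exactly on an interval $(x_1,x_2)$. Let $g$ be convex and decreasing, and let $l$ be the affine function equal to $g$ at $x_1$ and $x_2$. Then $(g-l)(f_{X_1}-f_{Y_1})\ge0$, whence
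$$\E g(X_1)-\E g(Y_1)\ge l(\E X_1)-l(\E Y_1)\ge0.$$
Replacing first $X_1$ by $Y_1$ and then $X_2$ by $Y_2$, we conclude that $F'\ge0$. Moreover $F(0)=F'(0)=0$ and $F''(0)=m(m+1)(\E\hat Y-\E\hat X)>0$. This proves \eqref{Fz}.

\textbf{Case $N=3$.} Here $\E Y=\frac58$, $\beta=\int\xi_1^2d\kappa\le\frac1{16}$ and $\E X=e_1^2\beta+e_2^2(1-\beta)$. The function $\Gamma$ is increasing and concave, with $\Gamma(0)=0$. If $|e_2|\le\frac12$, then $X\le\frac9{16}$, so $\E\Gamma(zX)\ge\beta\frac{16}9\Gamma(\frac9{16}z)$. If $|e_2|\ge\frac12$, then $\E X\ge3\beta$, so $\E\Gamma(zX)\ge3\beta\Gamma(z)$ and the same bound holds. By Jensen's inequality,
$$F(z)\ge\tfrac{16}9\Gamma(\tfrac9{16}z)-\tfrac85\Gamma(\tfrac58z)=\int_0^z\big[\Gamma'(\tfrac9{16}t)-\Gamma'(\tfrac58t)\big]dt.$$
Since $\frac9{16}<\frac58$ and $\Gamma''<0$, \eqref{Fz} follows.
\end{proof}

\section{Proof of the main results}\label{proofs}

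\begin{proof}[Proof of Theorem \ref{main}]
\textbf{1)} The upper bound is \eqref{cstar}. Given $u\in\DD(\Sigma_D)$, let $v=u^\sharp$ and $\Lambda=\|\nabla u\|_2^2-\|\nabla v\|_2^2$. By Proposition \ref{PS} and \eqref{dist},
$$\delta_D(u)=\delta(v)+\Lambda,\qquad d_D(u)^2=d(v)^2+\Lambda,\qquad\Lambda\ge\tau G(v).$$
Lemma \ref{center} and \eqref{DEFFL} give
$$d_D(u)^2\le\Lambda+C\big(N\delta(v)+\tau^{-1}\Lambda\big)\le C(N+\tau^{-1})\,\delta_D(u).$$
Since $\tau\ge c\,\Theta_N(\gamma(D))/N$ by \eqref{eta}, and $\Theta_N\le1$, the lower bound follows.

\textbf{2)} We may assume that $t$ is below a small universal constant, since otherwise any cone with $\gamma(D)=1$ will do. Let $c_1$ be the constant of Lemma \ref{app} and let $\zeta=4\Theta_N(t)/c_1$. Then $\zeta\le1/4$ and $\log(1/\zeta)\ge\frac12\log(e/t)$. So the eigenvalue $\lambda$ of that lemma satisfies $\lambda\ge(1+2t)n$.

Let $\Phi(\alpha_1)=1-\zeta$. Write $x=(x_1,x_2,x'')$ and consider, for $\varrho>0$,
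$$\mathcal T=\{|x''|<\varrho x_2\},\qquad\Sigma=\mathcal T\cap\{x_1>x_2\cot\alpha_1\}.$$
The cone $\Sigma$ is convex and its closure contains no line. Its cross-section $D'$, which is not yet smooth, consists of the points
$$\frac{(\cos\alpha,\sin\alpha,\varrho z)}{\sqrt{1+\varrho^2|z|^2}},\qquad0<\alpha<\alpha_1,\quad z\in\R^{n-1},\quad|z|<\sin\alpha.$$
On this fixed convex domain of parameters, the Rayleigh quotient of $D'$ is
$$(1+o(1))\,\frac{\int\big(f_\alpha^2+\varrho^{-2}|\nabla_zf|^2\big)\,d\alpha\,dz}{\min_{k\in\R}\int(f-k)^2\,d\alpha\,dz}\qquad\text{as }\varrho\to0,$$
uniformly in $f$. By Rellich's theorem, normalized first eigenfunctions converge along a subsequence to a nonconstant function of $\alpha$ alone. Hence $\liminf_{\varrho\to0}\lambda_1(D')\ge\lambda$. Moreover the ratio $\vartheta$ between the solid angles of $\mathcal T$ and $\Sigma$ tends to $1/(1-\zeta)$. We fix $\varrho$ so that
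$$\lambda_1(D')>(1+t)n,\qquad1-\vartheta^{-2/N}<3\zeta/N.$$

Let $u$ be the restriction of $U^{Re_1}$ to $\Sigma$. As $R\to\infty$, the sets $\Sigma-Re_1$ increase to $\mathcal T$, so $\|\nabla u\|_2^2\to\vartheta$ and $S^2\|u\|_q^2\to\vartheta^{2/q}$. Also $\langle u,U_s\rangle=S^q\int_\Sigma uU_s^{q-1}\to0$, uniformly in $s$. Thus the quotient in \eqref{CD} tends to $1-\vartheta^{-2/N}$, and we fix $R$ so that it is less than $3\zeta/N$.

Finally, exhaust $D'$ by smooth convex domains $D_j$. The quotient of $u$ in $\Sigma_{D_j}$ converges to its quotient in $\Sigma$. Since the $D_j$ are uniformly Lipschitz, $\lambda_1(D_j)\to\lambda_1(D')$, see \cite[Section 2.3]{He}. For large $j$ the cone $\Sigma_{D_j}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{narrow}]
Clearly $C_D\le C_{\rm rad}$. Testing with the third radial eigenfunction, as in \cite[Corollary 2.8 and Proposition 3.2]{CPP}, gives $C_{\rm rad}\le\frac4{N+4}$.

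Write $u=\bar u+w$. The function $s\mapsto\|\bar u+sw\|_q^2$ has zero derivative at $0$, because $\bar w=0$. By H\"older's inequality its second derivative is at most $2(q-1)\|w\|_q^2$ (the uniform smoothness of $L^q$, cf.\ \cite{BCL}). Hence
\begin{equation}\label{smooth}
\|u\|_q^2\le\|\bar u\|_q^2+(q-1)\|w\|_q^2.
\end{equation}
Let $\psi$ correspond to $w^\sharp$ as in \eqref{cyl}. Since $\bar w=0$, Proposition \ref{PS} gives
\begin{equation}\label{zero}
\|\nabla w\|_2^2\ge\iint\Big[\psi_t^2+(1+\tau)\big(|\nabla_\theta\psi|^2+m^2\psi^2\big)\Big]\ge(1+\tau)^{n/N}S^2\|w\|_q^2.
\end{equation}
The last step is the Euclidean Sobolev inequality for $\psi(t/\sqrt{1+\tau},\theta)$. If $\lambda_1(D)\ge KN$, then $\tau\ge\frac1{3N}\log\frac K2$ by \eqref{eta}. So, for a large universal $K$,
$$(1+\tau)^{n/N}\ge\frac{(N+2)(N+4)}{(N-2)(N-1)}=(q-1)\Big(1-\frac5{N+4}\Big)^{-1}.$$
Combining \eqref{smooth}, \eqref{zero} and \eqref{dist}, we get
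\begin{equation}\label{radial}
\delta_D(u)\ge\delta_D(\bar u)+\frac5{N+4}\|\nabla w\|_2^2\ge C_{\rm rad}\,d_D(u)^2+\frac1{N+4}\|\nabla w\|_2^2.
\end{equation}
Thus $C_D=C_{\rm rad}$, and every minimizer is radial.

It remains to see that $C_{\rm rad}$ is attained. Wei and Wu \cite{WW} proved that the Bianchi--Egnell constant of the sharp inequality
$$\int_{\R^N}|x|^{-2a}|\nabla f|^2\ge S_a\Big(\int_{\R^N}|x|^{-aq}|f|^q\Big)^{2/q}$$
is attained when $0<\ell:=1-\frac am\le\sqrt{\frac{N-1}{2N}}$. The substitution $f(x)=u(|x|^{\ell-1}x)$ turns their problem into \eqref{CD} on $\R^N$, with the same set $\mathcal M$ and with the Dirichlet energy replaced by
$$\|\nabla u\|_2^2+(\ell^{-2}-1)\int|x|^{-2}|\nabla_\theta u|^2.$$
By the Poincar\'e inequality on $\Sp^n$, this energy is at least $\|\nabla u\|_2^2+\tau G(u)$ with $\tau=(\ell^{-2}-1)/(1+m^2/n)$. For small $\ell$ the proof of \eqref{radial} therefore applies to it, without any rearrangement. Hence the minimizer of Wei and Wu is radial and attains $C_{\rm rad}$.
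\end{proof}

\begin{proof}[Proof of Theorem \ref{wide}]
We work in $\R^N_+$, with the notation of Section \ref{half}. Let $Q=\frac12\delta_0''(U)$ and $\ell_p=-p\cdot\nabla U$ for $p\in\R^n$, so that $W_p=U+\ell_p+O(|p|^2)$. By \cite{BE} and even reflection, the kernel of $Q$ is spanned by $U$, $\dot U$ and the $\ell_p$, and $Q$ is coercive on the orthogonal complement $\mathcal W$ of this kernel.

Put $c_\e=c_*(D_\e)>0$ and $k_\e=c_\e/\e$. By \cite[Corollaries 2.8 and 3.3]{CPP},
\begin{equation}\label{ray}
c_\e=\min_{0\ne w\perp U,\dot U}\ \frac{Q(w)+\e b_\e(w)}{\|\nabla w\|_2^2+\e b_\e(w)}.
\end{equation}
Letting $p\to0$ in Lemma \ref{first} gives $b_0(\ell_p)=Am\int(p\cdot\xi)^2d\kappa$ and $\|\nabla\ell_p\|_2^2=m|p|^2\E Y$. So the choice $w=\ell_p$ in \eqref{ray} shows that $\limsup_{\e\to0}k_\e\le\bar k$.

In view of \eqref{cstar}, we must prove that for small $\e$ one has $\delta_\e(u)>c_\e d_\e(u)^2$ for all $u\notin\mathcal M$. Suppose not. By \eqref{flat}, along a sequence $\e\to0$ there are $u_\e\notin\mathcal M$ with
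\begin{equation}\label{contra}
\delta_0(u_\e)+\e\big[(1-c_\e)b_\e(u_\e)-k_\e d_0(u_\e)^2\big]\le0.
\end{equation}
We pass to subsequences without further mention, and assume that $k_\e\to k\in[0,\bar k]$.

\textbf{Step 1: $u_\e$ is close to $\mathcal M$.} Normalize $\|\nabla u_\e\|_2=1$. Then $\delta_0(u_\e)\to0$, so by \eqref{DEFFL} the even extension of $u_\e$ is within $o(1)$ of an element of $\mathcal B$. This bubble is close to its own reflection, so we may take its center on $\partial\R^N_+$. After a dilation and a change of sign, $u_\e=W_{p_\e}+o(1)$ for some $|p_\e|<1$.

The bracket in \eqref{contra} is nonpositive, and $d_0(W_p)^2\le1-\langle W_p,U\rangle^2$. Therefore
$$b_0(W_{p_\e})-\bar k\big(1-\langle W_{p_\e},U\rangle^2\big)\le o(1).$$
Lemma \ref{compare} gives $p_\e\to0$, so $d_0(u_\e)\to0$. Taking a nearest point of $\mathcal M$ and normalizing again, we may assume
$$u_\e=U+w_\e,\qquad w_\e\perp U,\dot U,\qquad0<\|\nabla w_\e\|_2=d_0(u_\e)\to0.$$
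Then \eqref{contra} reads $J_\e(u_\e)\le0$, where
$$J_\e=\delta_0+\e R_\e,\qquad R_\e(u)=(1-c_\e)b_\e(u)-k_\e\big(\|\nabla u\|_2^2-\langle u,U\rangle^2\big).$$
The quadratic forms $R_\e$ converge in norm to a form $R_0$. They are invariant under $\iota$ and satisfy $R_\e(U,\cdot)=0$. Hence $J_\e(U)=0$ and $J_\e'(U)=0$. By \eqref{ray}, $J_\e''(U)\ge0$ on $\{U,\dot U\}^\perp$.

\textbf{Step 2: corrected bubbles.} Let $V_p=W_p/\langle W_p,U\rangle=U+\ell_p+O(|p|^2)$. For small $\e$ there is a unique $\psi_p\in\mathcal W$, depending on $\e$, such that
\begin{equation}\label{corr}
(Q+\e R_\e)(\psi_p,\rho)=-R_\e(\ell_p,\rho)\qquad\text{for all }\rho\in\mathcal W.
\end{equation}
It is linear in $p$, odd under $\iota$, and satisfies $\|\nabla\psi_p\|_2\le C|p|$.

Regard $\tilde\psi=\psi_p/U$ as a function on the hemisphere $\Sp^N_+$, by stereographic projection. Then \eqref{corr} takes the form
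$$\int\mathsf A\nabla\tilde\psi\cdot\nabla\tilde\rho=\int(\mathsf c\,\tilde\psi+\mathsf f)\tilde\rho+\mathsf g\cdot\nabla\tilde\rho\qquad\text{for all }\tilde\rho\in H^1(\Sp^N_+).$$
Here $\mathsf A=\mathrm{Id}+O(\e)$ in $L^\infty$, $|\mathsf c|\le C$ and $|\mathsf f|+|\mathsf g|\le C|p|$. The Lagrange multipliers are included in $\mathsf f$, since the kernel of $Q$ becomes a space of affine functions. The De Giorgi--Stampacchia estimate \cite{St}, after even reflection, gives $|\psi_p|\le C|p|U$ uniformly in $\e$.

Set $v_p=V_p+\e\psi_p$. With respect to the norm $\|\nabla u\|_2+\|u/U\|_\infty$, both $\delta_0$ and the map $u\mapsto\delta_0'(u)\in(\DD)^*$ are smooth near $U$, with bounded derivatives of every order. The map $p\mapsto V_p$ is smooth for the same norm. Since $\delta_0'(V_p)=0$, for $\rho\in\mathcal W$ and small $p$ we find
\begin{equation}\label{res}
J_\e'(v_p)\rho=2\e Q(\psi_p,\rho)+2\e R_\e(\ell_p+\e\psi_p,\rho)+O\big(\e|p|^2\|\nabla\rho\|_2\big)=O\big(\e|p|^2\|\nabla\rho\|_2\big),
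\end{equation}
by \eqref{corr}. Since also $\delta_0(V_p)=0$,
$$P_\e(p):=\frac{J_\e(v_p)}\e=\e\int_0^1(1-s)\,\delta_0''(V_p+s\e\psi_p)[\psi_p,\psi_p]\,ds+R_\e(v_p).$$
Therefore $P_\e$ converges to $P(p):=R_0(V_p)$ in $C^6$ near $p=0$. By Lemma \ref{compare} and $k\le\bar k$, we have $P(p)\ge c|p|^4$.

The function $P_\e$ is even, because $v_{-p}=v_p\circ\iota$. It vanishes at $0$. Hence
\begin{equation}\label{tay}
P_\e(p)=P_\e^{(2)}(p)+P_\e^{(4)}(p)+O(|p|^6)
\end{equation}
uniformly in $\e$, where the homogeneous Taylor polynomials $P_\e^{(i)}$ converge to those of $P$. By the end of Step 1,
$$P_\e^{(2)}(p)=\frac1{2\e}J_\e''(U)[\ell_p+\e\psi_p,\ell_p+\e\psi_p]\ge0.$$

\textbf{Step 3: conclusion.} We have $V_p-U\perp U$ by definition. We also have $V_p\perp\dot U$, because the Kelvin transform fixes $V_p$ and changes the sign of $\dot U$. By the inverse function theorem, we can choose $p$ so that $V_p$ and $u_\e$ have the same projection on the kernel of $Q$. Thus
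$$u_\e=v_p+\rho,\qquad\rho\in\mathcal W,$$
where $p$ and $\rho$ tend to $0$ with $\e$. Since $\delta_0$ is of class $C^2$ near $U$ in $\DD$, the form $J_\e''$ is uniformly coercive on $\mathcal W$ along the segment from $v_p$ to $u_\e$. By \eqref{res} and Young's inequality,
\begin{equation}\label{last}
0\ge J_\e(u_\e)\ge\e\big(P_\e(p)-C\e|p|^4\big)+c\|\nabla\rho\|_2^2.
\end{equation}
If $p=0$, this forces $u_\e=U$, which is excluded. So $p\ne0$, and we may assume $p/|p|\to e$. If $P^{(2)}(e)>0$, then \eqref{tay} gives $P_\e(p)/|p|^4\to+\infty$. If $P^{(2)}(e)=0$, then $P^{(4)}(e)\ge c$, and \eqref{tay} together with $P_\e^{(2)}\ge0$ gives $\liminf P_\e(p)/|p|^4\ge c$. Both cases contradict \eqref{last}.
\end{proof}

\begin{remark}\label{missing}
The proof of \cite[Theorem 3.7(1)]{CPP} uses the fourth order expansion of $\|V+\e\rho\|_q^2$ at an extremal $V$. That expansion should also contain the term
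$$-\e^4\,\frac{(q-2)(q-1)^2}4\,\|V\|_q^{2-2q}\Big(\int V^{q-2}\rho^2\Big)^2.$$
This term increases the deficit, so the condition $q>3$ does not determine the sign of the quartic coefficient.
\end{remark}

\begin{remark}
Convexity cannot be replaced by a lower bound on $\lambda_1(D)$. Contrary to the threshold conjectured in \cite[Section 1]{CPP}, the bubbles may fail to be extremal however large $\lambda_1(D)$ is.

To see this we use Lebesgue measure. Let $D'$ be a small cap, given by $\{y_n<0\}$ in Fermi coordinates $(y',y_n)$ at a boundary point. Fix nonzero functions $0\le g\in C_c^\infty(\R^{n-1})$ and $\chi\in C_c^\infty(\R\times(0,\max g))$. On $\{(y_0,y',y_n):y_n<g(y'/\varrho)\}$, the integrals of $|\nabla\chi(y_0,y_n)|^2$ and $|\chi(y_0,y_n)|^q$ are both proportional to $\varrho^{n-1}$. So we can fix $\varrho$ such that the Sobolev quotient of $\chi$ is smaller than $S_{D'}$.

Let $D_j$ be obtained from $D'$ by replacing $\{y_n<0\}$ with $\{jy_n<g(jy'/\varrho)\}$. These smooth domains are uniformly Lipschitz and converge to $D'$. Hence $\lambda_1(D_j)\to\lambda_1(D')$, and the Sobolev quotient of $U$ in $\Sigma_{D_j}$ tends to $S_{D'}$. The test functions $\chi(j(|x|-1),jy_n)$ show, however, that $\limsup_jS_{D_j}<S_{D'}$.
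\end{remark}

\appendix
\section{A one-dimensional eigenvalue problem}

\begin{lemma}\label{app}
Let $0<\zeta\le1/4$ and $\Phi(\alpha_1)=1-\zeta$. Let $\lambda$ be the first nontrivial Neumann eigenvalue of the interval $(0,\alpha_1)$ with weight $\sin^{n-1}\alpha$. Then, for a universal $c_1>0$,
$$\frac\lambda n-1\ge c_1\,\zeta\min\{N,\log(1/\zeta)\}.$$
\end{lemma}

\begin{proof}
The eigenfunction is a zonal Neumann eigenfunction of a cap of $\Sp^n$. So it is a smooth function $g$ of $x=\cos\alpha$, with $(1-x^2)g''-nxg'+\lambda g=0$. Its derivative $y=g'$ vanishes at $\cos\alpha_1$ and solves
$$(1-x^2)y''-(n+2)xy'+(\lambda-n)y=0.$$
Extended by zero, $y$ is thus a nonzero zonal function on $\Sp^{n+2}$ with $\|\nabla y\|_2^2=(\lambda-n)\|y\|_2^2$. Here we use the uniform probability measure, whose density in $\alpha$ is at least $\phi(\alpha)\sin^2\alpha$.

Let $y_0$ be the value of $y$ on the equator, and let $\alpha_0=\pi-\alpha_1$, so that $\Phi(\alpha_0)=\zeta$. The first Dirichlet eigenvalue of a hemisphere of $\Sp^{n+2}$ is $n+2$. This and the Cauchy--Schwarz inequality give
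$$\|y-y_0\|_2^2\le\frac{\|\nabla y\|_2^2}{n+2},\qquad y_0^2\le H\|\nabla y\|_2^2,\qquad H:=\int_{\alpha_0}^{\pi/2}\frac{d\alpha}{\phi(\alpha)\sin^2\alpha}.$$
Put $T=\cot\alpha_0$. By Chebyshev's integral inequality and \eqref{mills},
$$H=\frac1{\phi_0}\int_0^T(1+s^2)^{\frac{n-1}2}ds\le\frac2{\phi_0T}\int_0^Ts(1+s^2)^{\frac{n-1}2}ds\le\frac2{n\,\phi(\alpha_0)\sin\alpha_0\cos\alpha_0}\le\frac2{n^2\zeta\cos^2\alpha_0}.$$
Hence
$$\frac n{\lambda-n}\le2+\frac4{\zeta\,n\cos^2\alpha_0}.$$
Since $\zeta\log(1/\zeta)\le1$, it remains to show that $n\cos^2\alpha_0\ge c\min\{N,\log(1/\zeta)\}$.

Let $s_0=\frac\pi2-\alpha_0$. The claim is clear if $s_0\ge\pi/6$. Otherwise, integrate the bound $\phi(\frac\pi2-s)\ge c\sqrt n\,e^{-ns^2}$, valid for $0\le s\le1$, over $[s_0,s_0+\frac1{2\sqrt n}]$. This gives $\log(1/\zeta)\le C(1+ns_0^2)$. Finally $ns_0^2\ge c$, because $\frac14\le\frac12-\zeta\le\phi_0s_0$. So $\log(1/\zeta)\le Cns_0^2\le Cn\cos^2\alpha_0$.
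\end{proof}

\end{document}
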